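\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rec}[thm]{Recollection}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\EE}{\mathbb E}
\newcommand{\SP}{\mathbb S}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\ko}{\mathrm{ko}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\kz}{k_\zeta}

\title[A splitting for THH of the image of $J$]{A splitting for the topological Hochschild homology of the image of $J$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, at all primes, of Lee and Levy's formula for the homotopy ring of $\THH(j_\zeta)$ modulo $(p,v_1)$ or $(2,\eta,v_1)$. The map $j_\zeta\to\FF_p^{B\ZZ}$ acquires a section once its source is tensored with $\FF_p$, and this splits the quotient of $\THH(j_\zeta)$ as a tensor product of $\EE_\infty$-rings. The formula follows by taking homotopy groups.
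\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Trace methods reach the algebraic $K$-theory of the $K(1)$-local sphere through a $(-1)$-connective form of the image-of-$J$ spectrum. This is the $\EE_\infty$-ring
\[
j_\zeta=\ell_p^{h\ZZ}\quad(p>2),\qquad j_\zeta=\ko_2^{h\ZZ}\quad(p=2),
\]
where the generator of $\ZZ$ acts as the Adams operation $\Psi^{1+p}$. Levy \cite{Lev22} described $K(L_{K(1)}\SP)$ in terms of $\TC(j_\zeta)$, which leads one to ask for $\THH(j_\zeta)$. The purpose of this paper is to give a simpler proof of the following answer.

\begin{thm}[{Lee--Levy \cite[Theorem 1.1]{LL26}}]\label{thm:main}
There are isomorphisms of graded rings
\begin{align*}
\pi_*\THH(j_\zeta)/(p,v_1)&\cong\pi_*\THH(\ell_p)/(p,v_1)\otimes_{\FF_p}\HH_*(\FF_p^{B\ZZ}/\FF_p)&&(p>2),\\
\pi_*\THH(j_\zeta)/(2,\eta,v_1)&\cong\pi_*\THH(\ko_2)/(2,\eta,v_1)\otimes_{\FF_2}\HH_*(\FF_2^{B\ZZ}/\FF_2)&&(p=2).
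\end{align*}
\end{thm}

The first factors on the right are classical \cite{MS93,AR05}, and we state them in Recollection~\ref{rec:input}. The second factor is $\Lambda[\zeta]\otimes C^0(\ZZ_p;\FF_p)$. Our proof does not use this last fact, but we verify it in Lemma~\ref{lem:circle} to make the answer explicit.

Lee and Levy prove Theorem~\ref{thm:main} by filtering $j_\zeta$ twice, first by the homotopy fixed point filtration and then $p$-adically. They determine the differentials and multiplicative extensions in both resulting spectral sequences. At the prime $2$ they also construct a filtered model of $\ko_2$, whose associated graded takes further spectral sequences to analyze. We show instead that the tensor product in the formula is already present before taking homotopy groups.

\begin{thm}\label{thm:split}
Let $R$ be an $\EE_\infty$-ring with a $\ZZ$-action and an equivariant $\EE_\infty$-map $R\to\FF_p$. If $\ZZ$ acts trivially on $H_*(R;\FF_p)$, then there is an equivalence of $\EE_\infty$-$\FF_p$-algebras
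\[
\THH(R^{h\ZZ};\FF_p^{B\ZZ})\simeq\THH(R;\FF_p)^{h\ZZ}\otimes_{\FF_p^{B\ZZ}}\HH(\FF_p^{B\ZZ}/\FF_p).
\]
\end{thm}

For $R=\ell_p$ or $\ko_2$, the left side is the quotient of $\THH(j_\zeta)$ in Theorem~\ref{thm:main}. The ring $\THH_*(R;\FF_p)$ has rank at most one in each degree, which forces its generators to lift to the fixed points. For odd $p$ this finishes the proof. For $p=2$ there is one possible multiplicative extension, and a coproduct rules it out.

The main observation behind Theorem~\ref{thm:split} is that the fixed points of $\FF_p\to\FF_p\otimes R\to\FF_p$ form a retraction
\[
\FF_p^{B\ZZ}\longrightarrow\FF_p\otimes R^{h\ZZ}\longrightarrow\FF_p^{B\ZZ}.
\]
Tensoring with $\FF_p$ is essential here, since $j_\zeta$ itself receives no ring map from $\FF_p^{B\ZZ}$. A retraction splits Hochschild homology, for the same reason that a section of a fibration splits the loop space of the total space.

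The tools to which we apply this observation are known. Proposition~\ref{prop:retract} is the $\FF_p$-linear form of a splitting for augmented algebras due to Bobkova, H\"oning, Lindenstrauss, Poirier, Richter and Zakharevich \cite[Corollary 4.6]{BHLPRZ}, which extends one of Greenlees \cite[Remark 7.2]{Gre16}. We prove it using an identity of Brun \cite[Lemma 6.2.3]{Bru00}, \cite[Theorem 4.1]{BHLPRZ}. H\"oning \cite{Hon21} applied the spectral sequence of that identity to the connective image-of-$J$ spectrum. Lemma~\ref{lem:fixed} is an elementary case of the theory of unipotent actions, for which see \cite[Section 7]{MNN17} and \cite[Appendix A.3]{BHLS23}. We follow Angeltveit, Hill and Lawson \cite{AHL10} in treating reduction modulo $(p,v_1)$ as a change of coefficients, and Angeltveit and Rognes \cite{AR05} in using coproducts to constrain $\THH$. All the general lemmas we need are proved below.

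The results we quote concern only $\ell_p$ and $\ko_2$, without their Adams operations. The filtrations of \cite{LL26} also recompute the $\THH$ of these two rings and prove the Segal conjecture for $j_\zeta$ at odd primes, and we do neither here. Burklund, Hahn, Levy and Schlank \cite{BHLS23} compare $\THH(\ell_p^{hp^n\ZZ})$ with the case of the trivial action even as cyclotomic spectra. Their comparison requires $n\gg0$ and coefficients in a type $3$ complex, so it does not give Theorem~\ref{thm:main}.

In Section~\ref{sec:tools} we prove Theorem~\ref{thm:split}, and in Section~\ref{sec:jzeta} we deduce Theorem~\ref{thm:main}.

\subsection*{Notations and conventions}
\begin{itemize}
\item We work with $\infty$-categories. Algebras are $\EE_\infty$-algebras, so their relative tensor products are pushouts. Undecorated tensor products of spectra are over $\SP$.
\item We write $k=\FF_p$, always with the trivial action, and $\kz=k^{B\ZZ}$. Thus $\pi_*\kz$ is the exterior algebra $\Lambda[\zeta]$ with $|\zeta|=-1$.
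\item For a map of $\EE_\infty$-rings $S\to B$ we write $\THH(S;B)=\THH(S)\otimes_SB$. Our $B$ will be $k$-algebras, so it makes no difference whether $\THH(S)$ is $p$-completed.
\item For a $k$-algebra $C$ we write $\HH(C/k)=C\otimes_{C\otimes_kC}C$.
\item The generator of a $\ZZ$-action is denoted $\psi$.
\end{itemize}

\section{Tools for splitting \texorpdfstring{$\THH$}{THH}}\label{sec:tools}

This section contains two formal ingredients, one about retracts and one about fixed points, which combine to give Theorem~\ref{thm:split}.

\subsection{Retracts}

\begin{prop}\label{prop:retract}
Let $B\xrightarrow{i}C\xrightarrow{\epsilon}B$ be maps of $k$-algebras with $\epsilon i\simeq\id$. Make $D=B\otimes_CB$ a $B$-algebra by the composite $u\colon B\xrightarrow{i}C\to D$. Then there is an equivalence of $k$-algebras
\[
\HH(C/k)\otimes_CB\simeq D\otimes_B\HH(B/k).
\]
\end{prop}

\begin{proof}
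Let $\iota_1,\iota_2\colon B\to D$ be the inclusions of the two factors. We have $C\otimes_{C\otimes_kC}(B\otimes_kB)\simeq D$, because a map out of either side is a pair of maps out of $B$ with a homotopy between their restrictions to $C$. Base change along the multiplication $m\colon B\otimes_kB\to B$ gives Brun's identity
\begin{equation}\label{eq:brun}
\HH(C/k)\otimes_CB\simeq C\otimes_{C\otimes_kC}B\simeq D\otimes_{B\otimes_kB}B,
\end{equation}
in which $B\otimes_kB$ maps to $D$ by $(\iota_1,\iota_2)$.

Both $\iota_1\epsilon$ and $\iota_2\epsilon$ are the structure map $C\to D$. Precomposing with $i$ gives homotopies of $k$-algebra maps $\iota_1\simeq u\simeq\iota_2$. Since $B\otimes_kB$ is a coproduct, it follows that $(\iota_1,\iota_2)\simeq u\circ m$. Hence
\[
D\otimes_{B\otimes_kB}B\simeq D\otimes_B(B\otimes_{B\otimes_kB}B)=D\otimes_B\HH(B/k).\qedhere
\]
\end{proof}

\subsection{Fixed points}

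The spectrum $M^{h\ZZ}$ is the fiber of $\psi-1\colon M\to M$. So $(-)^{h\ZZ}$ preserves colimits, and commutes with tensoring with any spectrum with trivial action. It is a lax symmetric monoidal functor from $k$-modules with $\ZZ$-action to $\kz$-modules.

\begin{lem}\label{lem:fixed}
Let $M$ be a $k$-module with a $\ZZ$-action that is trivial on $\pi_*M$.
\begin{enumerate}
\item The map $\pi_*M^{h\ZZ}\to\pi_*M$ is surjective, and any lift of a homogeneous $k$-basis of $\pi_*M$ is a $\Lambda[\zeta]$-basis of $\pi_*M^{h\ZZ}$.
\item For every $k$-module $N$ with $\ZZ$-action, the map $M^{h\ZZ}\otimes_{\kz}N^{h\ZZ}\to(M\otimes_kN)^{h\ZZ}$ is an equivalence.
\end{enumerate}
\end{lem}

\begin{proof}
Surjectivity holds because $\psi-1$ vanishes on $\pi_*M$. A class in $\pi_nM^{h\ZZ}$ is an equivariant $k$-linear map $\Sigma^nk\to M$, so lifting a basis gives an equivariant equivalence $\bigoplus_\alpha\Sigma^{n_\alpha}k\to M$. This reduces the remaining claims to $M=k$, where they are clear.
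\end{proof}

\begin{lem}\label{lem:bar}
Let $A$ be an augmented $k$-algebra with a $\ZZ$-action that is trivial on $\pi_*A$.
\begin{enumerate}
\item The map of $\kz$-algebras $\kz\otimes_{A^{h\ZZ}}\kz\to(k\otimes_Ak)^{h\ZZ}$ is an equivalence.
\item Every class in $\pi_*(k\otimes_Ak)$ is killed by a power of $\psi-1$.
\end{enumerate}
\end{lem}

\begin{proof}
Compute the two tensor products in (1) by bar constructions, over $\kz$ and over $k$ respectively. Since $(-)^{h\ZZ}$ preserves colimits, the map in question is the realization of the maps $(A^{h\ZZ})^{\otimes_{\kz}s}\to(A^{\otimes_ks})^{h\ZZ}$. These are equivalences by Lemma~\ref{lem:fixed}(2) and induction on $s$.

For (2), each class comes from the $n$-skeleton of the bar construction for some $n$. This skeleton has a filtration whose graded pieces are equivariant retracts of $\Sigma^sA^{\otimes_ks}$ for $0\le s\le n$. The action on the homotopy of each piece is trivial, so $(\psi-1)^{n+1}$ kills the class.
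\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:split}]
For any $\EE_\infty$-ring $S$ we have $k\otimes\THH(S)\simeq\HH((k\otimes S)/k)$. Given a map from $S$ to a $k$-algebra $B$, we therefore have a natural equivalence
\begin{equation}\label{eq:basechange}
\THH(S;B)\simeq\HH((k\otimes S)/k)\otimes_{k\otimes S}B.
\end{equation}
Put $A=k\otimes R$ and $C=A^{h\ZZ}\simeq k\otimes R^{h\ZZ}$. Taking fixed points of $k\to A\to k$ gives a retraction $\kz\to C\to\kz$, whose second map is the $k$-linear extension of $R^{h\ZZ}\to\kz$. By \eqref{eq:basechange} and Proposition~\ref{prop:retract},
\[
\THH(R^{h\ZZ};\kz)\simeq(\kz\otimes_C\kz)\otimes_{\kz}\HH(\kz/k).
\]
Taking $B=k$ in \eqref{eq:basechange} and \eqref{eq:brun} gives $\THH(R;k)\simeq k\otimes_Ak$, and this is equivariant by naturality. So Lemma~\ref{lem:bar}(1) identifies the first factor, as a $\kz$-algebra:
\begin{equation}\label{eq:D}
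\kz\otimes_C\kz\simeq\THH(R;k)^{h\ZZ}.
\end{equation}
This proves the theorem.
\end{proof}

\section{The \texorpdfstring{$\THH$ of $j_\zeta$}{THH of j-zeta}}\label{sec:jzeta}

We now specialize to $R=\ell_p$ for $p>2$ and $R=\ko_2$ for $p=2$, so that $j_\zeta=R^{h\ZZ}$. The map $R\to\pi_0R/p=k$ is equivariant, since it is natural in $R$.

\subsection{\texorpdfstring{$\THH$ of $\ell_p$ and $\ko_2$}{THH of l and ko}}

Let $V$ be the finite spectrum $\SP/(p,v_1)$ for $p>2$. For $p=2$, let $V=\SP/(2,\eta,v_1)$ be the cofiber of any of the degree $2$ self maps $v_1$ of $\SP/2\otimes\SP/\eta$ constructed in \cite{DM81}. The quotients in Theorem~\ref{thm:main} are tensor products with $V$.

\begin{rec}\label{rec:input}
We use three classical facts.
\begin{enumerate}
\item $\pi_*(R\otimes V)$ is $k$ in degree $0$, generated by the bottom cell. This follows from $\pi_*\ell_p=\ZZ_p[v_1]$ and Wood's equivalence $\ko/\eta\simeq\mathrm{ku}$.
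\item The map $H_*(R;k)\to H_*(k;k)$ is injective. Dually, $H^*(R;k)$ is the quotient of the Steenrod algebra by the left ideal generated by $Q_0,Q_1$ for $p>2$, and by $\mathrm{Sq}^1,\mathrm{Sq}^2$ for $p=2$. See \cite[Sections 5 and 6]{AR05}.
\item There is an isomorphism of rings $\THH_*(R;k)\cong\Lambda[\lambda_1,\lambda_2]\otimes_kk[\mu]$, where
\[
(|\lambda_1|,|\lambda_2|,|\mu|)=
\begin{cases}
(2p-1,\,2p^2-1,\,2p^2)&p>2,\\
(5,\,7,\,8)&p=2.
\end{cases}
\]
See \cite{MS93} and \cite[Theorems 5.12 and 6.2]{AR05}. These sources give $H_*(\THH(R);k)$ as the tensor product of $H_*(R;k)$ with this ring, and our form follows by base change along $k\otimes R\to k$.
\end{enumerate}
\end{rec}

By (1), the equivariant $R$-module $R\otimes V$ is discrete and generated by a fixed class, so it is $k$ with the trivial action. Taking fixed points gives $j_\zeta\otimes V\simeq\kz$ as $j_\zeta$-modules. Hence
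\begin{equation}\label{eq:coeff}
\THH(R)\otimes V\simeq\THH(R;k),\qquad\THH(j_\zeta)\otimes V\simeq\THH(j_\zeta;\kz),
\end{equation}
and these equivalences supply the ring structures in Theorem~\ref{thm:main}.\footnote{No choice is involved. The $j_\zeta$-linear products on $j_\zeta\otimes V$ are classified by $[V\otimes V,\kz]\cong H^0(V\otimes V;k)\cong k$, so only one is unital, and likewise for $R$. In particular, when $V$ has a unital product, it induces the same ring structures.}

\subsection{Lifting the generators}

By Recollection~\ref{rec:input}(2), $H_*(R;k)$ embeds equivariantly in $H_*(k;k)$, so $\ZZ$ acts trivially on it. Theorem~\ref{thm:split} therefore applies. Writing $D=\THH(R;k)^{h\ZZ}$, we obtain at every prime
\begin{equation}\label{eq:splitj}
\THH(j_\zeta;\kz)\simeq D\otimes_{\kz}\HH(\kz/k).
\end{equation}
It remains to find the ring $\pi_*D$.

\begin{lem}\label{lem:lift}
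The classes $\lambda_1,\lambda_2,\mu$ lift to $\pi_*D$. For any lifts, the monomials $\lambda_1^a\lambda_2^b\mu^c$ with $a,b\in\{0,1\}$ and $c\ge0$ form a $\Lambda[\zeta]$-basis of $\pi_*D$.
\end{lem}

\begin{proof}
Modulo $|\mu|$, the degrees of $1,\lambda_1,\lambda_2,\lambda_1\lambda_2$ are $0,\,2p-1,\,2p^2-1,\,2p-2$ for $p>2$, and $0,5,7,4$ for $p=2$. These are distinct, so each $\THH_n(R;k)$ has dimension at most one. By Lemma~\ref{lem:bar}(2), $\psi-1$ acts on it by a nilpotent scalar, hence by zero. Now apply Lemma~\ref{lem:fixed}(1).
\end{proof}

We fix lifts and give them the same names.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $\lambda_1^2=\lambda_2^2=0$ in $\pi_*D$. For $p>2$ this follows from graded commutativity, and for $p=2$ it is Lemma~\ref{lem:two} below. The lifts therefore define a map of $\Lambda[\zeta]$-algebras
\[
\THH_*(R;k)\otimes_k\Lambda[\zeta]\longrightarrow\pi_*D,
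\]
which is an isomorphism by Lemma~\ref{lem:lift}. Since $\pi_*D$ is free over $\Lambda[\zeta]$, the equivalence \eqref{eq:splitj} gives ring isomorphisms
\[
\THH_*(j_\zeta;\kz)\cong\pi_*D\otimes_{\Lambda[\zeta]}\HH_*(\kz/k)\cong\THH_*(R;k)\otimes_k\HH_*(\kz/k).
\]
By \eqref{eq:coeff}, this is the theorem.
\end{proof}

\subsection{The prime 2}

\begin{lem}\label{lem:two}
For $p=2$, we have $\lambda_1^2=\lambda_2^2=0$ in $\pi_*D$.
\end{lem}

\begin{proof}
The basis of Lemma~\ref{lem:lift} lies in degrees $0,5,7,8,12,13,15,16,\dots$. Thus $\pi_{10}D=0$, which gives $\lambda_1^2=0$. The only nonzero class in $\pi_{14}D$ is $\zeta\lambda_2\mu$, so we must show that $\lambda_2^2\neq\zeta\lambda_2\mu$.

By \eqref{eq:D}, $D$ is the suspension of $k\otimes j_\zeta$ in the pointed category of augmented $\kz$-algebras. It therefore has a counital pinch map $D\to D\otimes_{\kz}D$. As $\pi_*D$ is free, this induces a counital map of $\Lambda[\zeta]$-algebras
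\[
\Delta\colon\pi_*D\longrightarrow\pi_*D\otimes_{\Lambda[\zeta]}\pi_*D.
\]
The augmentation ideal $I\subset\pi_*D$ is free on the basis monomials other than $1$, because $\pi_*\kz$ vanishes in positive degrees. For $x\in I$, counitality says that
\[
\overline\Delta(x):=\Delta(x)-x\otimes1-1\otimes x
\]
lies in $I\otimes_{\Lambda[\zeta]}I$, which vanishes below degree $5+5-1=9$. Hence $\overline\Delta(\lambda_2)=\overline\Delta(\mu)=0$. Since $\Delta$ is a map of commutative $\Lambda[\zeta]$-algebras of characteristic $2$, it follows that
\[
\overline\Delta(\lambda_2^2)=0,\qquad\overline\Delta(\zeta\lambda_2\mu)=\zeta(\lambda_2\otimes\mu+\mu\otimes\lambda_2)\neq0.\qedhere
\]
\end{proof}

\begin{rmk}
We used no property of $\Psi^{1+p}$ other than its being an $\EE_\infty$-automorphism. So Theorem~\ref{thm:main} holds for the fixed points of any $\ZZ$-action on the $\EE_\infty$-ring $R$. Taking powers of $\Psi^{1+p}$ recovers the ring isomorphisms for the finite extensions $R^{hp^n\ZZ}$ in \cite[Theorem 6.1]{LL26}.
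\end{rmk}

\subsection{Cochains on the circle}

The proof of Theorem~\ref{thm:main} is complete. For completeness we evaluate its second factor, which Lee and Levy compute using the free loop spaces of $B\ZZ/p^n$.

\begin{lem}[\cite{LL26}]\label{lem:circle}
Let $F=C^0(\ZZ_p;k)$ be the ring of continuous functions $\ZZ_p\to k$. Then $\HH_*(\kz/k)\cong\Lambda[\zeta]\otimes_kF$ as rings.
\end{lem}

\begin{proof}
The multiplication of $\kz$ is restriction along the diagonal $B\ZZ\to B\ZZ^2$. An automorphism of $\ZZ^2$ carries the diagonal to the first axis, so $\HH(\kz/k)\simeq\kz\otimes_k(k\otimes_{\kz}k)$.

Let $\ZZ$ act on $F$ by translation. The functions $\binom xn$ for $n\ge0$ form a basis of $F$, and $(\psi-1)\binom xn=\binom x{n-1}$. So evaluation at $0$ is an equivalence of $\kz$-algebras $F^{h\ZZ}\to k$. Also $F$ is an increasing union of iterated extensions of $k$, so the conclusion of Lemma~\ref{lem:fixed}(2) holds for $M=F$. Thus $k\otimes_{\kz}k\simeq(F\otimes_kF)^{h\ZZ}$. In the coordinates $(x,y-x)$ on $\ZZ_p^2$ the action moves only the first variable, so this algebra is $F^{h\ZZ}\otimes_kF\simeq F$.
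\end{proof}

With the degrees of Recollection~\ref{rec:input}(3), Theorem~\ref{thm:main} therefore reads, at every prime,
\[
\pi_*(\THH(j_\zeta)\otimes V)\cong\FF_p[\mu]\otimes_{\FF_p}\Lambda[\lambda_1,\lambda_2,\zeta]\otimes_{\FF_p}C^0(\ZZ_p;\FF_p).
\]

\begin{thebibliography}{BHLS23}

\bibitem[AHL10]{AHL10}
V.~Angeltveit, M.~A. Hill, and T.~Lawson.
Topological Hochschild homology of $\ell$ and $ko$.
\emph{Amer. J. Math.}, 132:297--330, 2010.

\bibitem[AR05]{AR05}
V.~Angeltveit and J.~Rognes.
Hopf algebra structure on topological Hochschild homology.
\emph{Algebr. Geom. Topol.}, 5:1223--1290, 2005.

\bibitem[BHL$^+$19]{BHLPRZ}
I.~Bobkova, E.~H\"oning, A.~Lindenstrauss, K.~Poirier, B.~Richter, and I.~Zakharevich.
Splittings and calculational techniques for higher THH.
\emph{Algebr. Geom. Topol.}, 19, 2019. Numbering as in arXiv:1808.05440.

\bibitem[BHLS23]{BHLS23}
R.~Burklund, J.~Hahn, I.~Levy, and T.~M. Schlank.
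$K$-theoretic counterexamples to Ravenel's telescope conjecture.
arXiv:2310.17459, 2023.

\bibitem[Bru00]{Bru00}
M.~Brun.
Topological Hochschild homology of $\mathbf Z/p^n$.
\emph{J. Pure Appl. Algebra}, 148:29--76, 2000.

\bibitem[DM81]{DM81}
D.~M. Davis and M.~Mahowald.
$v_1$- and $v_2$-periodicity in stable homotopy theory.
\emph{Amer. J. Math.}, 103:615--659, 1981.

\bibitem[Gre16]{Gre16}
J.~P.~C. Greenlees.
Ausoni--B\"okstedt duality for topological Hochschild homology.
\emph{J. Pure Appl. Algebra}, 220:1382--1402, 2016.

\bibitem[H\"on21]{Hon21}
E.~H\"oning.
The topological Hochschild homology of algebraic $K$-theory of finite fields.
\emph{Ann. K-Theory}, 6, 2021. arXiv:1906.03057.

\bibitem[Lev22]{Lev22}
I.~Levy.
The algebraic $K$-theory of the $K(1)$-local sphere.
arXiv:2209.05314, 2022.

\bibitem[LL26]{LL26}
D.~J. Lee and I.~Levy.
Topological Hochschild homology of the image of $J$.
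\emph{Adv. Math.}, 487:110759, 2026. Numbering as in arXiv:2307.04248.

\bibitem[MNN17]{MNN17}
A.~Mathew, N.~Naumann, and J.~Noel.
Nilpotence and descent in equivariant stable homotopy theory.
\emph{Adv. Math.}, 305:994--1084, 2017.

\bibitem[MS93]{MS93}
J.~E. McClure and R.~E. Staffeldt.
On the topological Hochschild homology of $bu$, I.
\emph{Amer. J. Math.}, 115:1--45, 1993.

\end{thebibliography}
\end{document}
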